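\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{The exact energy spectrum\\ of quantum vortex loops of arbitrary shape\\ in a bounded spatial domain}
\end{center}

\begin{abstract}
Talalov calculated the energy and circulation levels of circular quantum vortices in a bounded domain. We extend his model to closed filaments of arbitrary shape and solve it without linearization. The shape states are the singlets of a Heisenberg chain of $M\propto 1/\hbar$ spins. We prove that the area of the loop, which determines its circulation, is conserved on these states and has a strictly positive spectrum, and we express it through the Bethe roots. This gives a complete set of levels. As $M\to\infty$, every smooth closed curve is represented in the spectrum, and the circular levels form its edge. The limiting distribution of the circulation levels is found in closed form. For $K$ vortices, the $2^K$ sets of circulations with nearly equal energy found for circles are replaced by at least $(c\sqrt M)^K$ separated sets, even when all vortex lengths are fixed.
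\end{abstract}

{\bf keywords:} quantum vortices, circulation quantization, Bethe ansatz.

\vspace{3mm}

{\bf PACS numbers:} 47.10.Df ~~47.32.C

\section{Introduction}

This paper concerns Talalov's approach to quantum vortices \cite{T18,T22,T25}. In it a closed filament is treated as a particle with internal structure, the circulation $\Gamma$ is a dynamical variable, and the energy is defined through the centrally extended Galilei group. For circular rings in a bounded domain $D$ of size $L$, the paper \cite{T25} obtains the levels
\begin{equation}\label{old}
\Gamma^\circ_{[m],n}=\frac{\hbar R_f\lambda_{[m]}}{\tilde\mu_0 L\,y_n},\qquad
E^\circ_{[m],n}=E_\hbar\,\frac{\lambda_{[m]}}{y_n^2}
\Bigl[\omega\Bigl(n+\frac12\Bigr)+\frac{\sigma_{ph}^2}{2}\lambda_{[m]}^2\Bigr].
\end{equation}
Here $(\lambda_{[m]}/L)^2$ are the Dirichlet eigenvalues of $-\Delta$ in $D$, and $\omega$ measures the flow in the vortex core. The numbers $y_n=1+\sigma_{ph}^2(n+1/2)$, $n=0,\dots,N$, are the eigenvalues of $R^2/R_f^2$, where $R$ is the ring radius and $R_f$ is its lower bound. The other constants are built from the fluid density $\varrho_0$, the sound speed $v_0$ and the central charge $\mu_0$:
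\[
t_0=\frac{L}{v_0},\qquad \tilde\mu_0=\pi\varrho_0R_f^3,\qquad
\sigma_{ph}^2=\frac{\hbar}{\mu_0v_0L},\qquad E_\hbar=\frac{\hbar^2}{4\pi\tilde\mu_0R_fL}.
\]

The quantization of general closed solutions of the filament equation is left in \cite{T25} as an open problem. Linear oscillations of a ring were quantized in \cite{T22,T24a}. The paper \cite{T24b} admits more general filaments, but quantizes only small perturbations of their shape. The recent papers \cite{T26a,T26b} add an external flow and a boundary layer. As far as we know, the spectrum for finite deformations has not been obtained. Our purpose is to calculate it.

Several of our tools are well known. The tangent of a filament obeys the classical Heisenberg equation \cite{Has,Lak}, and this was used for closed vortices in \cite{T18}. The long-wave correspondence between that equation and the quantum chain was developed in \cite{Suth,Kru}. Closed polygons are quantized by rotationally invariant spin states \cite{KM,BDS}. The chain itself is solved by the Bethe ansatz \cite{Fad}, whose completeness was proved in \cite{MTV}.

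These facts do not yet give the vortex spectrum. The circulation and the real-time energy are inversely proportional to the area of the loop. The vector area becomes a non-local operator, the first Yangian generator, which does not commute with the Hamiltonian of a finite periodic chain (see \cite{Hal94}). Moreover, the classical area can vanish, as it does for a figure-eight. We show in Section 3 that both difficulties disappear on the quantum states of a closed loop. The outcome is the spectrum (\ref{new}). Section 4 relates it to classical curves and to (\ref{old}), and Section 5 treats $K$ vortices.

\section{The classical system}

Consider a closed filament of length $2\pi R$. Let $\xi\in[0,2\pi]$ be the arclength divided by $R$. A prime denotes $\partial_\xi$, and a bar denotes the average over $\xi$. The tangent vector satisfies
\begin{equation}\label{closed}
|\bj|=1,\qquad \overline{\bj}=0 .
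\end{equation}
We use the same dynamics as \cite{T25}, namely the local induction equation with axial flow \cite{FM}. In terms of $\tau=t\Gamma/4\pi R^2$ it gives
\begin{equation}\label{eqj}
\partial_\tau\bj=\beta_1\,\bj\times\bj''+\omega\bigl(2\bj''+3|\bj'|^2\bj\bigr)',
\end{equation}
where $\beta_1$ is a constant. We need three functionals of the shape:
\[
\boldsymbol a=\frac1{2\pi}\iint\limits_{\eta<\xi}\bj(\eta)\times\bj(\xi)\,d\eta\,d\xi,\qquad
B=\overline{|\bj'|^2},\qquad W=\overline{\bj\cdot(\bj'\times\bj'')}.
\]
The vector area of the loop is $\pi R^2\boldsymbol a$, and we put $\alpha=|\boldsymbol a|$. A circle has $\alpha=B=1$ and $W=0$. The hydrodynamic momentum is $\boldsymbol p=\pi\varrho_0R^2\Gamma\boldsymbol a$, so that
\begin{equation}\label{con}
\boldsymbol p^2=\pi^2\varrho_0^2R^4\alpha^2\Gamma^2 .
\end{equation}

We take the usual bracket of a spin field,
\begin{equation}\label{PB}
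\{j^\mu(\xi),j^\nu(\eta)\}=\frac{2\pi}{I}\,\epsilon^{\mu\nu\kappa}j^\kappa(\xi)\,\delta(\xi-\eta).
\end{equation}
The constant $I$ is an action. Its natural scale in the model is $\mu_0v_0L$. For any functional $F$ we have $\{\bj,F\}=(2\pi/I)(\delta F/\delta\bj)\times\bj$. Since
\[
2\pi\frac{\delta B}{\delta\bj}=-2\bj'',\qquad
2\pi\frac{\delta W}{\delta\bj}=3\,\bj'\times\bj''+2\,\bj\times\bj''',
\]
and $\bj\cdot\bj''=-|\bj'|^2$, $\bj\cdot\bj'''=-3\bj'\cdot\bj''$, Eq.~(\ref{eqj}) takes the form
\begin{equation}\label{eps}
\partial_\tau\bj=\{\bj,I\varepsilon\},\qquad
\varepsilon=\frac{\beta_1}{2}(B-B_0)+\omega(W-W_0).
\end{equation}
The constants $B_0$ and $W_0$ set the zero of the shape energy and will be fixed in Section 4.

The constraint $\overline{\bj}=0$ generates rigid rotations. The space of shapes, that is, of closed curves modulo rotations, is therefore a reduced phase space. For $\alpha\ne0$ the orientation of the loop is specified by the direction of $\boldsymbol p$ and by an angle around it. As in \cite{T25}, this angle and $R$ form an oscillator, and $\boldsymbol p$ is conjugate to the position $\boldsymbol q$. Thus we add the shape to the variables of \cite{T25}.

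We keep the two postulates of that paper concerning the energy. First, the generator of the conditional time $t^\#=t_0\tau$ is $\boldsymbol p^2/2\mu_0$ plus the internal energy, which now includes the term $I\varepsilon/t_0$. Second, an eigenvalue $E^\#$ of this generator corresponds to the real-time energy
\begin{equation}\label{real}
E=\frac{t_0|\Gamma|}{4\pi R^2}\,E^\# .
\end{equation}

\section{Quantum vortex loops}

The bracket (\ref{PB}) describes spins of total length $I$ distributed along the filament. Its quantization requires the number
\[
M=2I/\hbar
\]
to be an integer \cite{Hal86}. For the natural scale of $I$, the number $M$ is of order $\sigma_{ph}^{-2}$. We assume that $M$ is even and $M\ge4$. Our quantization rule is the finest subdivision compatible with (\ref{PB}), namely $M$ spins $1/2$:
\[
\bj(a\delta)\ \to\ \bs_a=2\bS_a,\qquad \delta=2\pi/M,\qquad a=1,\dots,M .
\]
Here $\bs_a$ are Pauli matrices and the index is cyclic. The continuum limit is then the same as the classical limit.

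The closure condition selects the singlet space $\boldsymbol H_j\subset(\mathbb C^2)^{\otimes M}$, on which $\bS=\sum_a\bS_a$ vanishes. We denote the projector onto it by $\Pi$. The states of one vortex form the space
\[
\boldsymbol H_1=L_2(D)\otimes\boldsymbol H_b\otimes\boldsymbol H_j,
\]
where $\boldsymbol H_b$ is spanned by the oscillator states $|n\rangle$, $n\le N$, and $\hat R^2|n\rangle=R_f^2y_n|n\rangle$. Replacing integrals by sums and derivatives by differences, we obtain
\begin{gather}
\hat\alpha^2=\frac{64\pi^2}{M^4}\,\bY^2,\qquad \bY=\sum_{a<b}\bS_a\times\bS_b,\label{ops}\\
\hat B=\frac{M}{2\pi^2}\sum_a(1-\bs_a\cdot\bs_{a+1}),\qquad
\hat W=\frac{M^2}{8\pi^3}\sum_a\bs_{a-1}\cdot(\bs_a\times\bs_{a+1}).\nonumber
\end{gather}
These three operators are self-adjoint and commute with $\Pi$. We have to diagonalize
\begin{equation}\label{H}
\hat H^\#=-\frac{\hbar^2}{2\mu_0}\Delta+\frac{\hbar}{t_0}\Bigl[\omega\Bigl(\hat n+\frac12\Bigr)+\frac M2\,\hat\varepsilon\Bigr]
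\end{equation}
and, with the same vectors, to solve the quantum form of (\ref{con}):
\begin{equation}\label{specG}
\bigl[\hbar^2\Delta+\pi^2\varrho_0^2\Gamma^2\hat R^4\hat\alpha^2\bigr]|\Psi\rangle=0 .
\end{equation}

Introduce an auxiliary spin with index $0$ and the transfer matrix
\[
T(u)=\tr_0\,{\cal L}_1(u)\cdots{\cal L}_M(u),\qquad {\cal L}_a(u)=u+i\,\bs_0\cdot\bS_a .
\]
The operators $T(u)$ commute with one another and with $\bS$, and they are self-adjoint for real $u$. We use the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}, which for singlets reads as follows. {\it The joint eigenspaces of $T(u)$ in $\boldsymbol H_j$ are one-dimensional. The eigenvalues are exactly those polynomials $\Lambda(u)$ for which the equation
\begin{equation}\label{Bax}
\Lambda(u)Q(u)=(u+i/2)^MQ(u-i)+(u-i/2)^MQ(u+i)
\end{equation}
has polynomial solutions of degrees $M/2$ and $M/2+1$.} We label the orthonormal eigenvectors $|Q\rangle$ by the solution of lower degree,
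\[
Q(u)=\prod_{k=1}^{M/2}(u-u_k).
\]
The numbers $u_k$ are the Bethe roots. There are $\binom{M}{M/2}/(M/2+1)$ such polynomials.

The eigenvalues of $\hat B$ and $\hat W$ follow from the standard trace identities \cite{Fad}, which we recall to fix the constants. Let $P_{ab}=(1+\bs_a\cdot\bs_b)/2$ be the transposition and let $p_a=P_{a-1,a}$. Then ${\cal L}_a(i/2+ix)=i(P_{0a}+x)$, and $U=i^{-M}T(i/2)$ is the cyclic shift. Expansion in $x$ gives
\[
\ln\bigl[i^{-M}T(i/2+ix)U^{-1}\bigr]=x\sum_ap_a+\frac{x^2}{2}\Bigl(\sum_a[p_a,p_{a+1}]-M\Bigr)+O(x^3).
\]
Also $\bs_{a-1}\cdot(\bs_a\times\bs_{a+1})=2i[p_a,p_{a+1}]$. Therefore
\begin{equation}\label{BW}
\begin{aligned}
B_Q&=\frac{M}{\pi^2}\bigl[M-i(\ln\Lambda)'(i/2)\bigr]=\frac{M}{\pi^2}\sum_k\frac1{u_k^2+1/4},\\
W_Q&=\frac{iM^2}{4\pi^3}\bigl[M-(\ln\Lambda)''(i/2)\bigr]=\frac{M^2}{2\pi^3}\sum_k\frac{u_k}{(u_k^2+1/4)^2}.
\end{aligned}
\end{equation}
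The expressions in $\Lambda$ hold for all states, since $|\Lambda(i/2)|=1$. The sums apply when $Q(\pm i/2)\ne0$.

We now turn to the area. The idea is to extract $\bY^2$ from the quantum determinant \cite{IK}. Write ${\cal L}_1\cdots{\cal L}_M=T/2+\bs_0\cdot\boldsymbol V$. Multiplying out, we find
\begin{equation}\label{V}
\boldsymbol V(u)=i\,u^{M-1}\bS-i\,u^{M-2}\,\bY+O(u^{M-3}).
\end{equation}
Let $\tilde{\cal L}_a(u)=u-i\bs_0\cdot\bS_a$ be the adjugate of ${\cal L}_a$ in the auxiliary space. Entries at different sites commute, so $\tilde{\cal L}_M\cdots\tilde{\cal L}_1=T/2-\bs_0\cdot\boldsymbol V$. Put $u_\pm=u\pm i/2$. The identity $(\bs_0\cdot\bS_a)^2=3/4-\bs_0\cdot\bS_a$ gives ${\cal L}_a(u_+)\tilde{\cal L}_a(u_-)=u^2+1$. Multiplying the two products and taking half the trace, we get
\[
\tfrac14T(u_+)T(u_-)-\boldsymbol V(u_+)\cdot\boldsymbol V(u_-)=(u^2+1)^M .
\]
Place this equality between two projectors $\Pi$. Every product containing the first term of (\ref{V}) vanishes, because $\bS$ stands next to a projector. Hence, on $\boldsymbol H_j$,
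\begin{equation}\label{key}
\frac{T(u_+)T(u_-)}{4(u^2+1)^M}=1-\frac{\bY^2}{u^4}+O(u^{-5}).
\end{equation}
In particular, every $|Q\rangle$ is an eigenvector of $\bY^2$. We call the eigenvalue $Y_Q^2$.

To calculate it, divide (\ref{Bax}) by $Q(u)$ and denote the two terms on the right by $\Lambda_1$ and $\Lambda_2$. Then $\Lambda_1(u_+)\Lambda_2(u_-)=(u^2+1)^M$. For large $u$ we have $\Lambda_1/\Lambda_2=e^{i\vartheta}$, where
\begin{align*}
\vartheta(u)&=2M\arctan\frac1{2u}-2\sum_k\arctan\frac1{u-u_k}\\
&=-\frac{2\sum_ku_k}{u^2}+\frac{M/4-2\sum_ku_k^2}{u^3}+O(u^{-4}).
\end{align*}
The eigenvalue of the left side of (\ref{key}) is therefore
\[
\tfrac14\bigl(1+e^{-i\vartheta(u_+)}\bigr)\bigl(1+e^{i\vartheta(u_-)}\bigr)
=1+\frac12\frac{d\vartheta}{du}-\frac{\vartheta^2}{4}+O(u^{-5}).
\]
Comparison at order $u^{-3}$ gives $\sum_ku_k=0$. The order $u^{-4}$ then gives
\begin{equation}\label{area}
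Y_Q^2=\frac{3M}{8}-3\sum_ku_k^2,\qquad
\alpha_Q=\frac{2\sqrt6\,\pi}{M^2}\Bigl(M-8\sum_ku_k^2\Bigr)^{1/2}.
\end{equation}
Only large values of $u$ were used, so (\ref{area}) also holds when some roots equal $\pm i/2$.

Next we show that the area cannot vanish. Put $\bX_c=\bS_1+\dots+\bS_c$ and $\bX_0=0$. Let $\bY_c$ be the operator $\bY$ for the site order $c+1,\dots,M,1,\dots,c$. Since $\bX_c\times\bX_c=i\bX_c$,
\[
\bY_c=\bY-2\bX_c\times(\bS-\bX_c),\qquad \bY_c|Q\rangle=\bY|Q\rangle+2i\bX_c|Q\rangle .
\]
Regard $v_c=\bY_c|Q\rangle$ as a vector of $\mathbb C^3\otimes(\mathbb C^2)^{\otimes M}$. The operator $\bY_c$ is conjugate to $\bY$ by a power of $U$, and $|Q\rangle$ is an eigenvector of $U$. Hence $\|v_c\|^2=Y_Q^2$ for all $c$, and
\[
16Y_Q^2\ \ge\sum_{0\le c<d\le3}\|v_c-v_d\|^2=4\sum_{0\le c<d\le3}\langle Q|(\bX_d-\bX_c)^2|Q\rangle .
\]
The sum of the six operators on the right equals
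\[
\tfrac92+2(\bS_1+\bS_2+\bS_3)^2-(\bS_1+\bS_3)^2\ \ge\ \tfrac92+\tfrac32-2=4 .
\]
We conclude that the area has a gap:
\begin{equation}\label{gap}
Y_Q^2\ge1,\qquad \alpha_Q\ge 8\pi/M^2 .
\end{equation}
For $M=4$ the two polynomials are $u^2-1/12$ and $u^2+1/4$. They give $Y_Q^2=1$ and $3$, so the bound is attained there.

We can now collect the results. Let $\Psi_{[m]}$ be the normalized Dirichlet eigenfunctions in $D$. {\it For every bounded domain and every even $M\ge4$, the vectors $|\Psi_{[m]}\rangle|n\rangle|Q\rangle$ form an orthonormal basis of $\boldsymbol H_1$ that diagonalizes (\ref{H}) and solves (\ref{specG}). The circulation and energy levels are
\begin{equation}\label{new}
\boxed{\begin{aligned}
\Gamma_{[m],n,Q}&=\pm\frac{\hbar R_f\lambda_{[m]}}{\tilde\mu_0L\,y_n\,\alpha_Q},\\
E_{[m],n,Q}&=E_\hbar\,\frac{\lambda_{[m]}}{y_n^2\,\alpha_Q}
\Bigl[\omega\Bigl(n+\frac12\Bigr)+\frac{\sigma_{ph}^2}{2}\lambda_{[m]}^2+\frac M2\,\varepsilon_Q\Bigr],
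\end{aligned}}
\end{equation}
where $\alpha_Q$ is given by (\ref{area}), and $\varepsilon_Q$ by (\ref{eps}) and (\ref{BW}).}

All these levels are finite by (\ref{gap}). There are finitely many pairs $(n,Q)$, and for each of them $E\to+\infty$ as $\lambda_{[m]}\to\infty$. Thus the real-time Hamiltonian defined by (\ref{new}) is self-adjoint, is bounded below and has a discrete spectrum.

\section{Physical analysis}

We now study the levels for large even $M$. Items I and II show that (\ref{new}) describes continuous filaments and contains (\ref{old}). Item III counts the levels. The symbols $c$ and $C$ denote positive constants independent of $M$.

\medskip\noindent
{\bf I. Smooth loops.} {\it Let $\bj$ be a periodic function of class $C^4$ satisfying (\ref{closed}). For all large $M$ there is a state $|Q\rangle$ with
\begin{equation}\label{corr}
\bigl|\alpha_Q^2-\alpha[\bj]^2\bigr|+\bigl|B_Q-B[\bj]\bigr|+\bigl|W_Q-W[\bj]\bigr|\le CM^{-1/2}.
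\end{equation}
The estimate is uniform on bounded sets in $C^4$.} The curve may be far from a circle, and it may be knotted.

We use a projected coherent state, as in \cite{LS}. Let $|\bn\rangle$ be the spin state directed along $\bn$. Put $\bj_a=\bj(a\delta)$ and $\Phi=\bigotimes_a|\bj_a\rangle$. Flipping $|\bj_a\rangle$ to $|-\bj_a\rangle$ on a set of sites $F$ gives a vector $\Phi_F$, and these vectors are orthonormal. Let $A$ be one of $\alpha^2$, $B$, $W$. The vector $\chi=(\hat A-A[\bj])\Phi$ contains at most four flips. We shall prove that
\begin{equation}\label{three}
\|\chi\|^2\le \frac CM,\qquad \|\Pi\chi\|^2\le CM^{-3/2}\|\chi\|^2,\qquad \|\Pi\Phi\|^2\ge cM^{-3/2}.
\end{equation}
These bounds give $\sum_A\|(\hat A-A[\bj])\psi\|^2\le C/M$ for the unit singlet $\psi=\Pi\Phi/\|\Pi\Phi\|$. Expanding $\psi$ in the basis $|Q\rangle$, we then obtain (\ref{corr}).

{\it First bound.} The operator $\hat\alpha^2$ is a sum of $O(M^4)$ products of four Pauli matrices, with coefficients $O(M^{-4})$. Only $O(M^3)$ of them have a repeated site. Its mean in $\Phi$ is thus a Riemann sum up to $O(1/M)$, and equals $\alpha[\bj]^2+O(1/M)$. Two products are uncorrelated in $\Phi$ unless they share a site. This happens for $O(M^7)$ pairs, so the variance is $O(1/M)$.

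The means of $\hat B$ and $\hat W$ are $B[\bj]+O(\delta)$ and $W[\bj]+O(\delta)$, by Taylor's formula. Consider the matrix elements between $\Phi_F$ and $\Phi$, $F\ne\emptyset$, of the two sums that define these operators. They vanish unless $F$ has one of the forms
\[
\{a\},\quad\{a,a+1\},\quad\{a-1,a+1\},\quad\{a-1,a,a+1\}.
\]
Both sums are combinations of permutations of nearby sites. Each flipped site therefore supplies a factor $\langle-\bj_a|\bj_b\rangle=O(\delta)$.

Choose the phases of the spin states smoothly in $\xi$ near $F$, fix the midpoint of $F$, and regard the matrix element as a function of $\delta$. The change $\delta\to-\delta$ reverses the order of the sites and preserves $F$. For the first sum the function is even, hence $O(\delta^2)$. For the second sum it is odd, hence $O(\delta^3)$ if $|F|\ge2$. If $|F|=1$, three terms contribute, with the flipped site on the left, in the middle and on the right. Each term is proportional to the difference of the two cyclic permutations of three sites. Their parts linear in $\delta$ are in the ratio $(-1):2:(-1)$ and cancel, which again leaves $O(\delta^3)$. With the prefactors $M$ and $M^2$, the vector $\chi$ has $O(M)$ components of size $O(1/M)$, as required.

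{\it Second bound.} We have $\Pi=\int g^{\otimes M}dg$ over $SU(2)$, where $g=e^{i\theta\bn\cdot\bs}$ and $dg\propto\sin^2\theta\,d\theta\,d\bn$. Since $M$ is even, we may restrict to $\theta\le\pi/2$. In the basis $|\pm\bj_a\rangle$,
\[
|g_{12}|^2=\sin^2\theta\,|\bn\times\bj_a|^2 .
\]
The function $\bn\cdot\bj$ has zero mean, so it vanishes somewhere. Its derivative is bounded, and hence $\sum_a|\bn\times\bj_a|^2\ge cM$ for all $\bn$.

Let $d_a={\rm diag}(1,1/2)$ in the same basis. The determinant and the Hilbert--Schmidt norm of $d_agd_a$ show that its singular values have difference $3|g_{11}|/4$ and sum at most $5/4$. Thus
\[
\|d_agd_a\|\le\frac{5+3|g_{11}|}{8}\le1-\frac3{16}|g_{12}|^2 .
\]
Write $\chi=(\bigotimes_ad_a)\chi_1$, where $\|\chi_1\|\le16\|\chi\|$. It follows that
\[
|\langle\chi|g^{\otimes M}|\chi\rangle|\le256\,e^{-cM\sin^2\theta}\|\chi\|^2 ,
\]
and integration over $g$ gives the factor $M^{-3/2}$.

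{\it Third bound.} Put $\theta\bn=\boldsymbol z/\sqrt M$. Closure gives $\sum_a\bj_a=O(1)$. For bounded $\boldsymbol z$ we therefore have
\[
\langle\Phi|g^{\otimes M}|\Phi\rangle=\prod_a(\cos\theta+i\sin\theta\;\bn\cdot\bj_a)
=\exp\bigl(-\tfrac12\overline{|\boldsymbol z\times\bj|^2}\bigr)+o(1).
\]
The modulus of the product is at most $e^{-c\boldsymbol z^2}$ on the whole range. By dominated convergence, $M^{3/2}\|\Pi\Phi\|^2\ge c\int e^{-\boldsymbol z^2/2}d^3z-o(1)$. This completes the proof of (\ref{three}). Every estimate depends on $\bj$ only through its $C^4$ norm.

Let $Q_0$ be a state given by (\ref{corr}) for the circle. We measure the shape energy from this state:
\[
B_0=B_{Q_0}=1+O(M^{-1/2}),\qquad W_0=W_{Q_0}=O(M^{-1/2}).
\]
Then $\varepsilon_{Q_0}=0$. {\it The branch $Q=Q_0$ of (\ref{new}) is the whole spectrum (\ref{old}), multiplied by the common factor $1/\alpha_{Q_0}=1+O(M^{-1/2})$.}

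\medskip\noindent
{\bf II. The edge of the spectrum.} {\it Suppose that $\alpha_Q\to\alpha_*$ along a sequence of states with $M\to\infty$. Then $\alpha_*\le1$. If also $B_Q\to B_*<\infty$, there is a curve satisfying (\ref{closed}) with $\alpha[\bj]=\alpha_*$ and $B[\bj]\le B_*$.}

To prove this we turn $|Q\rangle$ into a random curve by means of coherent states \cite{Lieb}. Choose unit vectors $\bn_1,\dots,\bn_M$ with density $2^M|\langle\bn_1,\dots,\bn_M|Q\rangle|^2$ relative to the uniform probability measure. We have $2\int|\bn\rangle\langle\bn|\,d\bn=1$ and $2\int3\bn\,|\bn\rangle\langle\bn|\,d\bn=\bs$. Hence the correlations of the vectors $3\bn_a$ at distinct sites equal those of the operators $\bs_a$.

Let $\bj_M$ be the step function with the values $3\bn_a$. It lies in a ball of $L_\infty$, which is compact and metrizable in the weak-$*$ topology. Along a subsequence, $\bj_M$ therefore converges in law to a random function $\bj$.

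Take a continuous $\boldsymbol f$ with cell averages $\boldsymbol f_a$. Each moment of $\overline{\boldsymbol f\cdot\bj_M}$ differs by $O(1/M)$ from that of $M^{-1}\sum_a\boldsymbol f_a\cdot\bs_a$, since only terms with repeated sites differ. This operator has norm at most $\overline{|\boldsymbol f|}$, and it annihilates $|Q\rangle$ when $\boldsymbol f$ is constant. Using a countable dense set of functions $\boldsymbol f$, we find that $|\bj|\le1$ and $\overline{\bj}=0$ almost surely.

We have $\boldsymbol a=\overline{\boldsymbol r\times\bj}$, where $\boldsymbol r=\int_0^\xi\bj$. This functional is weak-$*$ continuous on the ball, because the primitives converge uniformly. The same comparison of moments, applied to $\hat\alpha^2$ and $\hat\alpha^4$, gives $\alpha[\bj]=\alpha_*$ almost surely. The Cauchy--Schwarz and Wirtinger inequalities now yield $\alpha_*\le\overline{|\bj|^2}\le1$.

For the second statement we use an inequality of a type familiar for ferromagnets \cite{CGS}. The antisymmetrizer of three spins $1/2$ vanishes, that is,
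\[
1-P_{ac}=P_{ab}(1-P_{bc})+P_{bc}(1-P_{ab}).
\]
The numbers $\|(1-P_{ab})|Q\rangle\|=\langle Q|1-\bs_a\cdot\bs_b|Q\rangle^{1/2}$ thus obey the triangle inequality. Consequently, for $1\le r<M$,
\[
\frac1M\sum_a\langle Q|1-\bs_a\cdot\bs_{a+r}|Q\rangle\le\frac{(r\delta)^2}{2}B_Q .
\]
Average this over $x=r\delta$ with a continuous non-negative weight supported in $(0,2\pi)$. Quadratic functionals with continuous kernels are weak-$*$ continuous on the ball, so we can pass to the limit:
\[
1-\mathbb E\,\overline{\bj(\xi)\cdot\bj(\xi+x)}\le B_*x^2/2 .
\]
Both sides are continuous in $x$. Letting $x\to0$, we see that $|\bj|=1$ almost surely. The inequality becomes $\mathbb E\,\overline{|\bj(\xi+x)-\bj(\xi)|^2}\le B_*x^2$. Parseval's identity and Fatou's lemma give $\mathbb E\,B[\bj]\le B_*$, and some realization of $\bj$ is the required curve.

By Wirtinger's inequality $B[\bj]\ge1$, with equality only for circles. Together with item I this gives
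\[
\min_Q\frac{|\Gamma_{[m],n,Q}|}{\Gamma^\circ_{[m],n}}\to1,\qquad \min_QB_Q\to1,
\]
and $B_Q\to1$ forces $\alpha_Q\to1$. Each circulation level of \cite{T25} is thus the lower edge of a band.

\medskip\noindent
{\bf III. The distribution of the levels in a band.} {\it For every $x>0$, the fraction of the states $Q$ with $|\Gamma_{[m],n,Q}|\ge M\,\Gamma^\circ_{[m],n}/4x$ tends to}
\begin{equation}\label{law}
{\cal F}(x)=\tanh x-\frac{x}{\cosh^2x}.
\end{equation}

We use the method of moments, as in the quantum central limit theorem \cite{GW}. The average over all $Q$ is $\langle\,\cdot\,\rangle=\tr(\Pi\,\cdot\,)/\tr\Pi$. Insert the integral for $\Pi$, use $\tr g=2\cos\theta$ and $\tr(g\bs)=2i\bn\sin\theta$, and again put $\theta\bn=\boldsymbol z/\sqrt M$. For $r$ distinct sites this gives
\begin{equation}\label{wick}
\langle\sigma_{a_1}^{\mu_1}\cdots\sigma_{a_r}^{\mu_r}\rangle
=M^{-r/2}\bigl(\mathbb E\,[\,iz^{\mu_1}\cdots iz^{\mu_r}]+o(1)\bigr),
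\end{equation}
where $\boldsymbol z$ is a standard Gaussian vector.

The $k$-th power of $(2\bY/M)^2$ is $(2M)^{-2k}$ times a sum of products of $4k$ Pauli matrices. Consider the products in which $r$ sites occur once, $d$ sites twice and $e$ sites more often. Then $4k\ge r+2d+3e$, and by (\ref{wick}) their total contribution is
\[
O(M^{r/2+d+e-2k})=O(M^{-e/2}).
\]
Only $e=0$ survives. At a double site we may replace $\sigma^\mu\sigma^\nu$ by $\delta^{\mu\nu}$, since the remaining Pauli matrix costs a further factor $M^{-1/2}$. By (\ref{wick}), the single sites are paired by Wick's rule with the weight $-\delta^{\mu\nu}/M$.

Now replace $\bs_a$ by commuting Gaussian vectors with covariance $\delta^{\mu\nu}(\delta_{ab}-1/M)$. Each pairing of two different sites costs $1/M$, so Wick's theorem gives the same bounds and the same surviving terms. These vectors are $\sqrt M$ times the increments of a standard Brownian loop in three dimensions, and $2\bY/M$ becomes the vector area of an inscribed polygon. This area converges, with all moments, to the L\'evy area $\boldsymbol{\cal A}$ of the loop.

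Each component of $\boldsymbol{\cal A}$ has the density $f(y)=\pi/(2\cosh^2\pi y)$ \cite{Levy}. The tails are exponential, so the even moments determine the law of $|\boldsymbol{\cal A}|$. It follows that $M\alpha_Q/4=2\pi Y_Q/M$ converges in distribution to $\pi|\boldsymbol{\cal A}|$. By isotropy, $|\boldsymbol{\cal A}|$ has the density $-2y\,df/dy$. Its integral over $[0,x/\pi]$ is (\ref{law}).

The law (\ref{law}) does not depend on $D$, $\beta_1$ or $\omega$. A typical level has a circulation of order $M\Gamma^\circ$, far from the region accessible to small oscillations. Since ${\cal F}(x)\sim2x^3/3$ at small $x$, the limiting fraction of levels above a given circulation decays as its inverse cube.

\section{$K$-vortex system}

Consider, as in \cite{T25}, $K$ non-interacting vortices with the constants $\omega^1,\dots,\omega^K$. Products of the one-vortex eigenvectors form a basis of $\boldsymbol H_1^{\otimes K}$, and the energies (\ref{new}) add. For a circular ring with a given $[m]$, the equation $E^\circ_{[m],n}=E$ has at most two solutions in $n$. This is the origin of the $2^K$ sets of circulations with nearly equal energy in \cite{T25}. We now fix both $[m]$ and $n$ for every vortex and vary only the shapes.

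For one vortex, (\ref{old}) and (\ref{new}) give
\begin{equation}\label{ratio}
\frac{|\Gamma|}{\Gamma^\circ}=\frac1{\alpha_Q},\qquad
\frac{E}{E^\circ}=\frac{1+\varepsilon_Q/\varepsilon^\circ}{\alpha_Q},\qquad
\varepsilon^\circ=\frac{\omega(2n+1)+\sigma_{ph}^2\lambda_{[m]}^2}{M}.
\end{equation}
We assume that $\omega$ and $\varepsilon^\circ$ lie in a fixed compact subset of $(0,\infty)$ for all the vortices. When $M$ is of order $\sigma_{ph}^{-2}$, this covers bounded $\lambda_{[m]}$ with $\sigma_{ph}^2n$ of order one, on both sides of the maximum of $E^\circ_{[m],n}$.

Fix $G\ge2$. Let $\gamma\in[1+1/G,\,G]$ and $\zeta\in[0,G]$ be prescribed values of the two ratios in (\ref{ratio}). We first construct a classical curve with
\begin{equation}\label{target}
\alpha=\frac1\gamma,\qquad \frac{\beta_1}{2}(B-1)+\omega W=\varepsilon^\circ\Bigl(\frac\zeta\gamma-1\Bigr).
\end{equation}
For an even integer $l\ge4$ and real parameters $s$ and $v$, put
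\begin{gather*}
\bj=\bigl(\sqrt{1-z^2}\cos\varphi,\ \sqrt{1-z^2}\sin\varphi,\ z\bigr),\\
z=l^{-3/2}\cos l\xi,\qquad \varphi=\xi+s\sin2\xi+v\,l^{-3/2}\sin l\xi .
\end{gather*}
The first two components change sign under $\xi\to\xi+\pi$, and $\overline z=0$. The curve is therefore closed. After one integration by parts,
\[
W=-2\,\overline{z'\varphi''}+\overline{z\varphi'\Bigl((1-z^2)\varphi'^{\,2}+\frac{3z'^{\,2}}{1-z^2}\Bigr)} .
\]
As $l\to\infty$, we obtain, uniformly for bounded $s$ and $v$,
\[
W\to-v,\qquad B\to1+2s^2,\qquad \alpha\to\alpha(s).
\]
Here $\alpha(s)$ belongs to the plane curve with the tangent $e^{i(\xi+s\sin2\xi)}$. We have $\alpha(0)=1$. By stationary phase this curve shrinks uniformly to a point as $s\to\infty$, so $\alpha(s)\to0$.

Choose $s_1$ with $\alpha(s_1)<1/G$, then a large $v_1$, and then a large $l$. On the rectangle $[0,s_1]\times[-v_1,v_1]$, the difference between the two sides of the first equation in (\ref{target}) has opposite signs at $s=0$ and $s=s_1$. For the second equation the same holds at $v=\pm v_1$. By the Poincar\'e--Miranda theorem, two continuous functions with these sign properties have a common zero. Thus (\ref{target}) has a solution.

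The numbers $s_1$, $v_1$ and $l$ can be chosen once for all admissible $\gamma$, $\zeta$, $\omega$ and $\varepsilon^\circ$. The resulting curves form a bounded set in $C^4$, and (\ref{corr}) applies uniformly. {\it For all large $M$ and all such $\gamma$ and $\zeta$, there is a level (\ref{new}), with the given $[m]$ and $n$, for which}
\begin{equation}\label{fill}
\Bigl|\frac{|\Gamma|}{\Gamma^\circ}-\gamma\Bigr|+\Bigl|\frac{E}{E^\circ}-\zeta\Bigr|\le CM^{-1/2}.
\end{equation}
The energy and the circulation of a vortex can therefore be prescribed independently.

Apply (\ref{fill}) to each vortex with $\zeta=1$, and let $\gamma$ run over a grid of step $3CM^{-1/2}$. Let ${\sf E}^\circ=\sum_kE^\circ_{[m^k],n^k}(\omega^k)$ be the corresponding level of the system of circular rings. All terms of this sum are positive. We obtain
\begin{equation}\label{count}
J\ \ge\ \bigl(c\sqrt M\,\bigr)^K
\end{equation}
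eigenstates with the total energy ${\sf E}^\circ\bigl(1+O(M^{-1/2})\bigr)$. Any two of them differ by at least $CM^{-1/2}$ in the ratio $|\Gamma|/\Gamma^\circ$ of some vortex. The constants do not depend on $K$ or on $D$. The count uses neither the signs of the circulations nor permutations of the vortices. As $M\to\infty$, the relative width of the energy window tends to zero, while the sets of ratios $|\Gamma|/\Gamma^\circ$ become dense in the cube $[1+1/G,\,G]^K$.

\section{Concluding remarks}

The main result is the spectrum (\ref{new}) of closed vortex filaments of arbitrary shape in an arbitrary bounded domain. It rests on the identity (\ref{key}), the area formula (\ref{area}) and the gap (\ref{gap}), which hold exactly for every even $M\ge4$. The levels of \cite{T25} reappear as one branch at the edge of this spectrum. The other branches obey the law (\ref{law}) and give the near-degeneracy (\ref{count}).

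These are results about a model. The definition of the energy, the rule (\ref{real}) and the Dirichlet condition on the position $\boldsymbol q$ are taken from \cite{T25}, and (\ref{ops}) is our choice of quantization. Local induction does not forbid self-crossings, so the knot type is not a quantum number. The functional $W$ has no definite sign, so some levels may be negative when $\omega\ne0$.

The classical limit proved here concerns the spectrum, not the time evolution. Its accuracy $M^{-1/2}$ does not resolve single Kelvin-wave quanta, which change $\varepsilon$ by $O(1/M)$. Finally, (\ref{count}) shows how many sets of circulations the conservation of energy allows. The rates of transitions between them depend on the interaction of the vortices and are not calculated here.

\end{document}
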